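\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Logarithmic convexity of area integral means]
{\bf The exact range of logarithmic convexity\\
for area integral means of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $0<p<\infty$ we find all $\alpha$ for which the $L^p$ means on $r\D$, taken with
respect to $(1-|z|^2)^\alpha\,dA(z)$, are logarithmically convex for every analytic function
in the unit disk $\D$. They form an interval $[\alpha_p,0]$, where $\alpha_p=-2-p/2$ if
$p\ge2$, and $\alpha_p$ solves $\Gamma(1+p/2)\Gamma(\alpha+2)=\Gamma(\alpha+2+p/2)$ if $p<2$.
This settles a problem of Wang, Xiao, and Zhu. In the unit ball of $\C^n$, $n\ge2$, the
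corresponding interval is $[-2n-p/2,0]$.
\end{abstract}

\maketitle

\section{Introduction}

Write $H(\D)$ for the space of analytic functions in the unit disk $\D$. A positive function
of $r$ is called logarithmically convex if its logarithm is a convex function of $\log r$.
By Hardy's convexity theorem \cite[Theorem 1.5]{D}, the circular means
$$M_p(f,r)=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta,\qquad 0<p<\infty,$$
of any $f\in H(\D)$ are non-decreasing and logarithmically convex. (The function $f=0$ is
excluded throughout.) Our subject is the same property for the area integral means
$$M_{p,\alpha}(f,r)=\frac{\displaystyle\int_{r\D}|f(z)|^p(1-|z|^2)^\alpha\,dA(z)}
{\displaystyle\int_{r\D}(1-|z|^2)^\alpha\,dA(z)},\qquad 0<r<1,$$
where $\alpha$ is real and $dA$ is area measure.

Xiao and Zhu \cite{XZ} introduced these means and conjectured that they are logarithmically
convex whenever $\alpha\le0$. Wang and Zhu \cite{WZ} showed that for $p=2$ the correct range
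is $-3\le\alpha\le0$, and Cui, Wang, and Zhu \cite{CWZ} extended this result to annuli. The
case $p=2$ is special because orthogonality reduces it to monomials. For arbitrary $p$, Wang,
Xiao, and Zhu \cite{WXZ} proved logarithmic convexity when $-2\le\alpha\le0$, and we know of
no later improvement for general $p$. They asked whether $[-2,0]$ is the largest range that
works for all $p$, and they posed the problem of finding exactly how the range depends on $p$.

We answer both questions. For $p\ge2$ put $\alpha_p=-2-p/2$. For $0<p<2$ let $\alpha_p$ be
the solution of
\begin{equation}
\Gamma\Big(1+\frac p2\Big)\,\Gamma(\alpha+2)=\Gamma\Big(\alpha+2+\frac p2\Big),
\qquad -3<\alpha<-2-\frac p2,
\label{gamma}
\end{equation}
which exists and is unique by Lemma~\ref{rho} below. Here is our main result.

\begin{thm}
Let $0<p<\infty$ and let $\alpha$ be real. Then $M_{p,\alpha}(f,r)$ is logarithmically convex
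on $(0,1)$ for every $f\in H(\D)$ if and only if $\alpha_p\le\alpha\le0$.
\label{disk}
\end{thm}

Let $\Psi=\Gamma'/\Gamma$, and let $\alpha_*$ be the unique solution of
$\Psi(\alpha+2)=\Psi(1)$ in $(-3,-2)$. Since $\Psi(-1/2)=\Psi(1)+2-2\log2$, we have
$\alpha_*<-5/2$. Numerically, $\alpha_*\approx-2.567$, while $\alpha_1\approx-2.773$.

\begin{cor}
The means $M_{p,\alpha}(f,r)$ are logarithmically convex for all $0<p<\infty$ and all
$f\in H(\D)$ if and only if $\alpha_*\le\alpha\le0$.
\label{allp}
\end{cor}

The proof also works in the unit ball $\B_n$ of $\C^n$, which is the setting of \cite{XZ}.
There $M_{p,\alpha}(f,r)$ is defined by the same formula, with $r\B_n$ in place of $r\D$ and
volume measure in place of $dA$.

\begin{thm}
Let $n\ge2$, $0<p<\infty$, and let $\alpha$ be real. Then $M_{p,\alpha}(f,r)$ is
logarithmically convex on $(0,1)$ for every holomorphic $f$ in $\B_n$ if and only if
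$-2n-p/2\le\alpha\le0$.
\label{ball}
\end{thm}

For $p\ge2$ the necessity in Theorem~\ref{disk} follows from the calculations in the proof of
\cite[Proposition 6]{WZ}. Sufficiency is the main difficulty. Hardy's theorem is the only
information about $f$ used in \cite{WXZ}, and by itself it cannot lead beyond $\alpha_*$; see
Theorem~\ref{general}. We therefore prove a quantitative version of it, Lemma~\ref{hardy}.
A lower bound for the second derivative of $\log M_p(f,r)$ in $\log r$ was used earlier, as a
hypothesis, in the work of Wang and Xiao \cite{WX} on Gaussian means. From \cite{WXZ} we take
the observation that logarithmic convexity is a quadratic condition on the ratio of the
circular mean to the area mean.

\section{Preliminaries}

The disk and the ball will be treated together, so we fix an integer $n\ge1$. We set
$$q=\frac p2,\qquad \beta=-\alpha,\qquad\gamma=\beta-2,\qquad x=r^2=e^t,\qquad
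\xi=\frac x{1-x}.$$
From now on functions of $r$ are viewed as functions of $t\in(-\infty,0)$, and \emph{a prime
means differentiation in $t$}. Thus $\xi'=\xi(1+\xi)$. We will often use the following
\emph{first zero principle}: a $C^1$ function that is positive near $-\infty$, and has positive
derivative at each of its zeros, is positive everywhere.

We start with the refinement of Hardy's theorem. Define
$$\omega(s)=\begin{cases}0,&s\le0,\\ s(1-s),&0\le s\le1/2,\\ 1/4,&s\ge1/2,\end{cases}
\qquad\quad\Phi(s)=\min\{\omega(s),\omega(q-s)\}.$$
The function $\omega$ is non-decreasing and $\omega(s)\ge s(1-s)$ for all $s$. Both $\omega$
and $\Phi$ are nonnegative and Lipschitz with constant $1$.

\begin{lem}
Suppose $f\in H(\D)$ is not constant, $M=M_p(f,r)$, and $\nu=M'/M$. Then $\nu$ is positive,
continuous, and non-decreasing. If $f$ has no zero on $|z|=r$, then $\nu$ is smooth near
$t=\log r^2$, and at this point
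\begin{equation}
\nu'\ge\Phi(\nu).
\label{nu}
\end{equation}
Moreover, $M$ is a convex function of $x^\mu$, where $\mu=\min\{q,1\}$.
\label{hardy}
\end{lem}

\begin{proof}
The Hardy--Stein identity \cite{S},
$$r\frac d{dr}M_p(f,r)=\frac{p^2}{2\pi}\int_{r\D}|f|^{p-2}\Big|\frac{df}{dz}\Big|^2\,dA,$$
shows that $\nu$ is positive and continuous.

Suppose $f$ has no zero on $|z|=r$ and has $N$ zeros inside. In an annulus around this circle
we have $f=z^Ne^h$ with $h$ analytic. Expand $g=e^{qh}=\sum_{j\in\Z}g_jz^j$. Since
$|f|^p=|z|^{Np}|g|^2$, Parseval's formula gives
\begin{equation}
M=\sum_{j\in\Z}|g_j|^2x^{Nq+j}
\label{laurent}
\end{equation}
for nearby radii. Let $w_j=|g_j|^2x^{Nq+j}/M$ and $d=\sum jw_j$. Then $\sum w_j=1$, and the
usual interpretation of logarithmic derivatives as a mean and a variance reads
$$\nu=Nq+d,\qquad \nu'=\sum_j(j-d)^2w_j.$$
We claim that $\nu'\ge\omega(|d|)$. Since $j^2\ge|j|$, we have $\nu'\ge|d|-d^2$. It is
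therefore enough to show that $\nu'<1/4$ implies $|d|<1/2$.

Assume $\nu'<1/4$ and put $e_j=(j-d)^2-1/4$. Then $\sum e_jw_j<0$, so $e_i<0$ for some
integer $i$. This means that $|i-d|<1/2$, and consequently $e_j>0$ for $j\ne i$. The series
$$\sum_{j\in\Z}\frac1{e_j}=\sum_{j\in\Z}\left(\frac1{j-d-\frac12}-\frac1{j-d+\frac12}\right)$$
telescopes to $0$. Hence, by the Cauchy--Schwarz inequality,
$$\Big(\sum_{j\ne i}\sqrt{w_j}\Big)^2\le\sum_{j\ne i}\frac1{e_j}\,\sum_{j\ne i}e_jw_j
=\frac1{|e_i|}\sum_{j\ne i}e_jw_j<w_i.$$
Thus $|g(z)-g_iz^i|<|g_iz^i|$ on $|z|=r$, and $g$ has winding number $i$ along this circle.
But $g=e^{qh}$ has winding number $0$. So $i=0$ and $|d|<1/2$, which proves the claim.

If $N=0$ then $|d|=\nu$, and if $N\ge1$ then $|d|\ge q-\nu$. This gives (\ref{nu}). The radii
we have excluded form a discrete set, so the continuous function $\nu$ is non-decreasing.

Finally, if $0<\nu<\mu$, then
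$$\omega(\nu)\ge\nu(1-\nu),\qquad \omega(q-\nu)\ge\omega(\mu-\nu)\ge(\mu-\nu)(1-\mu+\nu).$$
So $\nu'\ge\nu(\mu-\nu)$, an inequality that is trivial for $\nu\ge\mu$. It follows that
$$(x^{-\mu}M')'=x^{-\mu}M(\nu'+\nu^2-\mu\nu)\ge0$$
off a discrete set. Hence $dM/d(x^\mu)=x^{-\mu}M'/\mu$ is non-decreasing.
\end{proof}

We turn to the weight. For real $c\ge1$ let
$$W=W_c=\int_0^xs^{c-1}(1-s)^{-\beta}\,ds,$$
and
$$a=\frac{W''}{W'}=c+\beta\xi,\qquad k=\frac{W'}W,\qquad \ell=\frac{k'}k=a-k.$$
A change of variables gives
$$\frac1k=\int_0^1s^{c-1}\big(1+\xi(1-s)\big)^{-\beta}\,ds.$$
When $\beta>0$ this formula shows that $\ell>0$, and that $\ell$ is an analytic function of
$\xi$ near $\xi=0$ with
\begin{equation}
\ell=\frac{\beta}{c+1}\,\xi+O(\xi^2).
\label{ell0}
\end{equation}
For $\beta>0$ we may thus define
$$\kappa=\ell-\frac{\ell'}\ell.$$
This function is also analytic at $\xi=0$, where it takes the value $-1$. Comparing
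$\ell'=\ell(\ell-\kappa)$ with $\ell'=a'-(a-\ell)\ell$, we get
\begin{equation}
\ell(a-\kappa)=a'=\beta\xi(1+\xi).
\label{ellkappa}
\end{equation}
In particular $a-\kappa>0$. The logarithmic derivative of (\ref{ellkappa}) yields
$\kappa'=2a'-(a-\kappa)(1+\kappa+2\xi)$, that is,
\begin{equation}
\kappa'=-(c-\kappa)(1+\kappa)+\xi(\beta-2c-\gamma\kappa).
\label{riccati}
\end{equation}

\begin{lem}
Suppose $\beta>0$ and $c\ge1$.
\begin{enumerate}
\item[(a)] If $\beta\le2c$, then $\kappa<0$.
\item[(b)] If $\beta\le c+1$, then $\kappa\le-1$.
\item[(c)] If $\beta>c+1$, then $\kappa<(\beta-2c)/\gamma\le1$ and $\kappa'>0$.
\end{enumerate}
\label{kappa}
\end{lem}

\begin{proof}
Comparing coefficients of $\xi$ in (\ref{riccati}), we find
\begin{equation}
\kappa=-1+\frac{2(\beta-c-1)}{c+2}\,\xi+O(\xi^2).
\label{kappa0}
\end{equation}
If $\beta\le2c$, then $\kappa'=-c+\xi(\beta-2c)<0$ wherever $\kappa=0$. The first zero
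principle gives (a).

If $\beta<c+1$, then $\kappa<-1$ near $-\infty$, and $\kappa'=2\xi(\beta-c-1)<0$ wherever
$\kappa=-1$. So $\kappa<-1$ everywhere. If $\beta=c+1$, then $W=\xi^c/c$, $\ell=\xi$, and
$\kappa=-1$. This gives (b).

Let $\beta>c+1$ and $\kappa_*=(\beta-2c)/\gamma$, so that $-1<\kappa_*\le1$. If $c>1$, then
$\kappa'<0$ wherever $\kappa=\kappa_*$. If $c=1$, then $\kappa_*=1$ is a constant solution of
(\ref{riccati}), which no other solution can meet. In both cases $\kappa<\kappa_*$. Now
$\kappa'>0$ near $-\infty$ by (\ref{kappa0}), and at a zero of $\kappa'$ equation
(\ref{riccati}) gives $\kappa''=\gamma\xi'(\kappa_*-\kappa)>0$. Hence $\kappa'>0$ everywhere.
\end{proof}

Unless we say otherwise, the functions $a$, $k$, $\ell$, $\kappa$ now refer to $c=n$. The
following estimate links them to the function $\Phi$.

\begin{lem}
Suppose that $0<\beta\le2n$ or that $3\le\beta\le2n+q$. Let $t<0$, $Y>0$, and
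$\sigma=\ell Y/(k+Y)$. Then
$$\sigma(\kappa-\sigma)\le\Phi(Y-\sigma).$$
\label{key}
\end{lem}

\begin{proof}
We may assume that $0<\sigma<\kappa$. By Lemma~\ref{kappa}(a), the number $b=\beta-2n$ is
then positive. So $\gamma\ge1$ and $b\le q$, and Lemma~\ref{kappa}(c) gives
$\kappa<b/\gamma\le1$ and $\kappa'>0$. We will prove that
\begin{equation}
\kappa k<(b+\kappa)(\ell-\kappa)
\label{upper}
\end{equation}
and
\begin{equation}
k\ge(1+\kappa)\ell.
\label{lower}
\end{equation}

Since $k=a-\ell$, inequality (\ref{upper}) says that $(b+2\kappa)\ell-\kappa(a+b+\kappa)>0$.
Multiply by $a-\kappa$, and use (\ref{ellkappa}) together with the identity
$$(a+b+\kappa)(a-\kappa)=\beta a'+(n-\kappa)(\beta-n+\kappa).$$
Then (\ref{upper}) becomes
$$a'(b-\gamma\kappa)>\kappa(n-\kappa)(\beta-n+\kappa).$$
By (\ref{riccati}) and $\kappa'>0$, the left side exceeds $\beta(n-\kappa)(1+\kappa)$. This
in turn exceeds the right side, because $0<\kappa<1\le n$. So (\ref{upper}) holds.

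In the same way, (\ref{lower}) is equivalent to the nonnegativity of
$$a(a-\kappa)-(2+\kappa)a'=n(n-\kappa)+\beta\xi Q,$$
where $Q=2(n-1-\kappa)+(\gamma-\kappa)\xi$. If $n\ge2$, then $Q>0$ because
$\kappa<1\le\gamma$. If $n=1$, we apply the first zero principle to $Q$, which tends to $2$
at $-\infty$. At a zero of $Q$ we have $\gamma\xi=\kappa(\xi+2)$, so $\kappa>0$ there and
(\ref{riccati}) gives
$$\kappa'=(1-\kappa)(\gamma\xi-1-\kappa)<(1-\kappa)\kappa(1+\xi).$$
At such a point,
\begin{align*}
Q'&=2\kappa(1+\xi)-(\xi+2)\kappa'\\
&>\kappa(1+\xi)\big[2-(\xi+2)(1-\kappa)\big]=\kappa(1+\xi)(\gamma-1)\xi\ge0.
\end{align*}
Hence $Q>0$ everywhere, and (\ref{lower}) holds.

Now $Y=k\sigma/(\ell-\sigma)$, and $\ell>\kappa>\sigma$ by (\ref{upper}). Therefore
$$(1+\kappa)\sigma\le\frac{k\sigma}\ell\le Y\le\frac{k\sigma}{\ell-\kappa}
\le\Big(1+\frac b\kappa\Big)\sigma.$$
As $q\ge b$ and $b/\kappa>\gamma\ge1$, we obtain
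$$Y-\sigma\ge\kappa\sigma,\qquad q-(Y-\sigma)\ge\frac b\kappa(\kappa-\sigma)\ge\kappa-\sigma.$$
It remains to note that $\omega(\kappa\sigma)\ge\kappa\sigma(1-\kappa\sigma)$ and
$\omega(\kappa-\sigma)\ge(\kappa-\sigma)(1-\kappa+\sigma)$, and that both right sides are at
least $\sigma(\kappa-\sigma)$.
\end{proof}

With a positive, continuous, non-decreasing function $M$ of $t$ we associate
\begin{equation}
m(t)=\frac1{W_n(t)}\int_{-\infty}^tM(\tau)W_n'(\tau)\,d\tau,\qquad y=\frac{m'}m.
\label{mean}
\end{equation}
When $n=1$ and $M=M_p(f,r)$, polar coordinates give $m=M_{p,\alpha}(f,r)$. Logarithmic
convexity of $m$ means that $y$ is non-decreasing. Since $m'=k(M-m)$, we have
\begin{equation}
k+y=\frac{kM}m.
\label{y}
\end{equation}
Wherever $\nu=M'/M$ exists, logarithmic differentiation of (\ref{y}) gives
\begin{equation}
y'=(k+y)(\nu-y)+\ell y.
\label{yprime}
\end{equation}

\begin{lem}
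Let $L$ and $M$ be positive, continuous, and non-decreasing, with $L\le M$ on
$(-\infty,t_0]$, $L(t_0)=M(t_0)$, and $L'(t_0)=M'(t_0)>0$. Let $y_L$ and $y$ be the functions
associated with them by (\ref{mean}). If $y_L'(t_0)\ge0$, then $y'(t_0)\ge0$, with equality
only if $y_L'(t_0)=0$ and $L=M$ on $(-\infty,t_0]$.
\label{compare}
\end{lem}

\begin{proof}
All quantities are evaluated at $t_0$. By (\ref{y}) we have $0<y\le y_L$, and $y=y_L$ only if
$L=M$ on $(-\infty,t_0]$. The polynomial $T(Y)=(k+Y)(\nu-Y)+\ell Y$ is concave, with
$T(0)=k\nu>0$ and $T(y_L)=y_L'\ge0$. So $T>0$ on $[0,y_L)$. Since $y'=T(y)$, the lemma follows.
\end{proof}

The last two lemmas explain where equation (\ref{gamma}) comes from. Consider the positive
function
$$\rho(\lambda,\gamma)=\frac{\Gamma(1+\lambda)\Gamma(-\gamma)}{\Gamma(\lambda-\gamma)},
\qquad0\le\lambda<\gamma<1.$$
In this notation (\ref{gamma}) reads $\rho(q,\gamma)=1$.

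\begin{lem}
The function $\rho$ has the following properties.
\begin{enumerate}
\item[(a)] For fixed $\lambda\in(0,1)$ it increases strictly from $0$ to $\infty$ as $\gamma$
runs through $(\lambda,1)$.
\item[(b)] If $0<\lambda<\eta<\gamma$ and $\rho(\lambda,\gamma)\le1$, then
$\rho(\eta,\gamma)<1$.
\item[(c)] We have $\rho(\lambda,\gamma)\le1$ for all $\lambda\in(0,\gamma)$ if and only if
$\Psi(-\gamma)\ge\Psi(1)$.
\end{enumerate}
\label{rho}
\end{lem}

\begin{proof}
The derivative of $\Psi(s)$ is $\Psi_1(s)=\sum_{j\ge0}(s+j)^{-2}$, so $\Psi$ is strictly
increasing on $(-1,0)$. Hence
$\partial_\gamma\log\rho=\Psi(\lambda-\gamma)-\Psi(-\gamma)>0$. The limits in (a) come from
the poles of $\Gamma$ at $0$ and $-1$. Next,
$$\partial_\lambda^2\log\rho=\Psi_1(1+\lambda)-\Psi_1(\lambda-\gamma)
<\Psi_1(1+\lambda)-\Psi_1(1+\lambda-\gamma)<0.$$
Thus $\log\rho$ is strictly concave in $\lambda$. At $\lambda=0$ it vanishes and has slope
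$\Psi(1)-\Psi(-\gamma)$. This gives (b) and (c).
\end{proof}

For $\lambda>0$ let $m_\lambda=W_{n+\lambda}/W_n$. This is the mean (\ref{mean}) of
$M=x^\lambda$.

\begin{lem}
Suppose $\gamma>0$ and let $E=\log m_\lambda-(\gamma+1)\lambda t/\gamma$. As $t\to0^-$ the
following hold.
\begin{enumerate}
\item[(a)] If $\gamma>1$, then
$E=\dfrac{(\gamma+1)\lambda(\lambda+2n-\beta)}{2\gamma^2(\gamma-1)}\,t^2+o(t^2)$.
\item[(b)] If $n=1$ and $\gamma=1$, then $E=\lambda(\lambda-1)t^2\log(1/|t|)+O(t^2)$.
\item[(c)] If $n=1$ and $\lambda<\gamma<1$, then
$E=(1-\rho(\lambda,\gamma))|t|^{\gamma+1}+O(t^2)$.
\end{enumerate}
In each case, if $\log m_\lambda$ is convex (concave) on an interval $(t_1,0)$, then $E\ge0$
($E\le0$) on that interval.
\label{boundary}
\end{lem}

\begin{proof}
Put $\varepsilon=1-x=-t-t^2/2+O(t^3)$, and let $U_j=(\gamma+1)\varepsilon^{\gamma+1}W_{j+1}$
for real $j\ge0$. Then $m_\lambda=U_{n-1+\lambda}/U_{n-1}$. In the integral defining $W_{j+1}$
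we insert
$$s^j=1-j(1-s)+\tfrac12j(j-1)(1-s)^2+O((1-s)^3),\qquad0<s\le1.$$
For $\gamma>1$ this gives
$$U_j=1-\frac{(\gamma+1)j}\gamma\,\varepsilon
+\frac{(\gamma+1)j(j-1)}{2(\gamma-1)}\,\varepsilon^2+o(\varepsilon^2),$$
so that
$$\log U_j=\frac{(\gamma+1)j}\gamma\,t
+\frac{(\gamma+1)j(j-\gamma)}{2\gamma^2(\gamma-1)}\,t^2+o(t^2).$$
This proves (a). For $\gamma=1$ we get
$$U_j=1-2j\varepsilon+j(j-1)\varepsilon^2\log(1/\varepsilon)+O(\varepsilon^2),$$
which proves (b).

For (c) we use the beta integral in the form
$$\int_0^1\big[s^j-1+j(1-s)\big](1-s)^{z-1}\,ds
=\frac{\Gamma(j+1)\Gamma(z)}{\Gamma(j+1+z)}-\frac1z+\frac j{z+1}.$$
By analytic continuation this holds for ${\rm Re}\,z>-2$, $z\ne0,-1$. Take $z=-\gamma-1$.
The part of the integral over $(x,1)$ is $O(\varepsilon^{z+2})$, so
$$W_{j+1}=\frac{\Gamma(j+1)\Gamma(z)}{\Gamma(j+1+z)}-\frac{\varepsilon^z}z
+\frac{j\varepsilon^{z+1}}{z+1}+O(\varepsilon^{z+2}).$$
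Multiplying by $-z\varepsilon^{-z}$, we obtain, for $0\le j<\gamma$,
$$U_j=1-\frac{(\gamma+1)j}\gamma\,\varepsilon-\rho(j,\gamma)\varepsilon^{\gamma+1}
+O(\varepsilon^2).$$
Since $\rho(0,\gamma)=1$, part (c) follows.

In all three cases $E=o(|t|)$. If $E$ is convex on $(t_1,0)$, then $E(t)/|t|\ge E(s)/|s|$ for
$t_1<t<s<0$, and letting $s\to0$ gives $E(t)\ge0$. The concave case is symmetric.
\end{proof}

\section{Proof of Main Results}

Lemma~\ref{key} does not apply when $n=1$ and $2<\beta<3$. In that range we will compare $M$
with powers of $x$, so we deal with powers first. The convexity for $\lambda\ge\gamma$ in the
next lemma was obtained by another method in the proof of \cite[Proposition 5]{WZ}.

\begin{lem}
Let $n=1$, $0<\gamma<1$, and $\lambda>0$. Suppose that either $\lambda\ge\gamma$, or
$\lambda<\gamma$ and $\rho(\lambda,\gamma)\le1$. Then $(\log m_\lambda)''>0$ on $(-\infty,0)$.
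\label{power}
\end{lem}

\begin{proof}
Let the subscripts $1$ and $2$ on $k$, $\ell$, $\kappa$ refer to $c=1$ and $c=1+\lambda$.
Then $y=m_\lambda'/m_\lambda$ satisfies
$$y=k_2-k_1=\lambda+\ell_1-\ell_2.$$
By (\ref{ell0}), both $y-\lambda$ and $y'$ are positive near $-\infty$. By (\ref{yprime}) we
have $y'=\ell_1y>0$ wherever $y=\lambda$. So $y>\lambda$, that is, $\ell_1>\ell_2$, everywhere.

The definitions give $k_i''=k_i'(2\ell_i-\kappa_i)$ and $\ell_i'=\ell_i(\ell_i-\kappa_i)$.
Hence
\begin{align*}
y''&=(2\ell_2-\kappa_2)y'+k_1'\big[2(\ell_2-\ell_1)+\kappa_1-\kappa_2\big],\\
y'&=\ell_1^2-\ell_2^2-\kappa_1\ell_1+\kappa_2\ell_2.
\end{align*}
By the second identity, $\ell_1+\ell_2$ times the bracket in the first equals
$-2y'-(\ell_1-\ell_2)(\kappa_1+\kappa_2)$. Therefore
$$y''=\Big(2\ell_2-\kappa_2-\frac{2k_1'}{\ell_1+\ell_2}\Big)y'
-k_1'\,\frac{\ell_1-\ell_2}{\ell_1+\ell_2}\,(\kappa_1+\kappa_2).$$
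Since $k_1'>0$, there is a positive integrating factor $J$ such that $(Jy')'$ has the same
sign as $-(\kappa_1+\kappa_2)$.

If $\lambda\ge\gamma$, then $\kappa_1<1$ and $\kappa_2\le-1$ by Lemma~\ref{kappa}. So $Jy'$
is increasing, and $y'>0$ everywhere.

If $\lambda<\gamma$, then $\kappa_1+\kappa_2$ increases strictly from $-2$, by
Lemma~\ref{kappa}(c). So $Jy'$ starts out positive and increasing, and if it stops increasing
it decreases strictly from then on. Consequently, either $y'>0$ everywhere, or $y'<0$ on some
interval $(t_1,0)$. When $\rho(\lambda,\gamma)<1$, Lemma~\ref{boundary} rules out the second
alternative. When $\rho(\lambda,\gamma)=1$, Lemma~\ref{rho}(b) and the case just settled show
that $\log m_\eta$ is convex for $\lambda<\eta<\gamma$. Letting $\eta\to\lambda$, we see that
$\log m_\lambda$ is convex, which again rules out the second alternative.
\end{proof}

Let $\beta_0=-\alpha_p$ if $n=1$ and $\beta_0=2n+q$ if $n\ge2$. The range in
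Theorems~\ref{disk} and \ref{ball} is then $0\le\beta\le\beta_0$.

\begin{prop}
Suppose $0\le\beta\le\beta_0$, $f\in H(\D)$ is not constant, and $M=M_p(f,r)$. Then the
function $y$ in (\ref{mean}) satisfies $y'>0$ on $(-\infty,0)$, unless $\beta=0$ and $f$ is a
monomial, in which case $y$ is constant.
\label{main}
\end{prop}

\begin{proof}
Let $N\ge0$ be the order of vanishing of $f$ at the origin. For small $r$ the function $g$ in
(\ref{laurent}) is analytic and zero-free in a disk around the origin, so
\begin{equation}
M=x^{Nq}\sum_{j=0}^\infty|g_j|^2x^j,\qquad g_0\ne0.
\label{origin}
\end{equation}
As $t\to-\infty$ we thus have $\nu\to Nq$, $m/M\to n/(n+Nq)$, and $k\to n$. By (\ref{y}), also
$y\to Nq$. Moreover, $y>0$ because $M$ is strictly increasing. The three cases below cover
the whole range $0\le\beta\le\beta_0$.

\medskip
\emph{Case 1: $0<\beta\le2n$ or $3\le\beta\le2n+q$.} Put
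$$\sigma=\frac{\ell y}{k+y},\qquad\delta=\nu-y+\sigma.$$
By (\ref{yprime}) we have $y'=(k+y)\delta$, so we must show that $\delta>0$. The function
$\delta$ is continuous, and it is smooth off the discrete set of $t$ that correspond to the
moduli of the zeros of $f$. From $\ell'/\ell=\ell-\kappa$ and $k'/(k+y)=\ell-\sigma$ we get
$$\sigma'=\sigma(\sigma-\kappa)+\frac{k\ell}{(k+y)^2}\,y'.$$
Consider a point outside the discrete set at which $\delta>0$. Then $y'>0$ there, and
Lemmas~\ref{hardy} and \ref{key} give
$$\delta'\ge\nu'-\sigma(\kappa-\sigma)-y'\ge\Phi(\nu)-\Phi(\nu-\delta)-(k+y)\delta
\ge-(1+k+y)\delta.$$
So $\delta\exp\int(1+k+y)\,dt$ is non-decreasing on every interval where $\delta>0$. It
follows that once $\delta$ is positive, it remains positive.

Suppose that $\delta(t_0)\le0$ for some $t_0$. Then $\delta\le0$ on $(-\infty,t_0]$, and $y$
is non-increasing there. Hence $y(t_0)\le Nq\le\nu(t_0)$, and so
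$\delta(t_0)\ge\sigma(t_0)>0$. This contradiction proves that $\delta>0$ everywhere.

\medskip
\emph{Case 2: $n=1$, $2<\beta<3$, and $\beta\le\beta_0$.} Let $\mu=\min\{q,1\}$. If
$\mu<\gamma$, then $\mu=q<1$, and $\beta\le\beta_0$ means that $\rho(\mu,\gamma)\le1$, by
Lemma~\ref{rho}(a). In view of Lemma~\ref{rho}(b), every $\lambda\ge\mu$ therefore satisfies
the hypothesis of Lemma~\ref{power}. The same is obvious if $\mu\ge\gamma$.

Fix $t_0<0$ and put $\nu_0=\nu(t_0)$. If $\nu_0\ge\mu$, let
\begin{equation}
L(t)=M(t_0)e^{\nu_0(t-t_0)}.
\label{tangent}
\end{equation}
Then $L\le M$ because $\log M$ is convex, and $y_L'>0$ by Lemma~\ref{power}. If $\nu_0<\mu$,
let
$$L(t)=M(t_0)\Big(1-\frac{\nu_0}\mu+\frac{\nu_0}\mu\,e^{\mu(t-t_0)}\Big).$$
Then $L\le M$ because $M$ is convex in $x^\mu$. The mean of $L$ is $A+Bm_\mu$ with constants
$A,B>0$, and by Lemma~\ref{power},
$$(A+Bm_\mu)^2y_L'=ABm_\mu''+B^2\big(m_\mu m_\mu''-(m_\mu')^2\big)>0.$$
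For either choice, $L$ and $M$ have the same value and the same derivative at $t_0$.
Lemma~\ref{compare} now gives $y'(t_0)>0$.

\medskip
\emph{Case 3: $\beta=0$.} Fix $t_0$ and define $L$ by (\ref{tangent}). Its mean is
$nL/(n+\nu_0)$, so $y_L$ is constant. By Lemma~\ref{compare}, $y'(t_0)>0$ unless $M=L$ on
$(-\infty,t_0]$. In that event the series (\ref{origin}) has only one nonzero term, so $f$ is
a monomial. For a monomial we have $M=L$ everywhere, and $y$ is constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{disk} and \ref{ball}]
Let $f$ be holomorphic in $\B_n$, where $\B_1=\D$. For $|\zeta|=1$ put $f_\zeta(z)=f(z\zeta)$,
$z\in\D$, and let $m^\zeta$ be the mean (\ref{mean}) of $M_p(f_\zeta,r)$. By polar coordinates
and the rotation invariance of the normalized surface measure $d\zeta$,
\begin{equation}
M_{p,\alpha}(f,r)=\int_{|\zeta|=1}m^\zeta(t)\,d\zeta.
\label{slice}
\end{equation}
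Suppose $0\le\beta\le\beta_0$. For $t_1<t_2<0$ and $0<\theta<1$, Proposition~\ref{main} gives
\begin{equation}
m^\zeta(\theta t_1+(1-\theta)t_2)\le m^\zeta(t_1)^\theta\,m^\zeta(t_2)^{1-\theta},
\label{holder}
\end{equation}
the case of constant $f_\zeta$ being trivial. Integrating in $\zeta$ and applying H\"older's
inequality, we conclude that $M_{p,\alpha}(f,r)$ is logarithmically convex.

For the converse take $f(z)=z_1$. By (\ref{slice}), $M_{p,\alpha}(f,r)$ is a constant multiple
of $m_q$. If $\beta<0$, then $k\to0$ as $t\to0^-$. By (\ref{y}), the positive function $y$
tends to $0$ as well, so it cannot be non-decreasing.

If $\beta>\beta_0$, then one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma>1$ and $q+2n-\beta<0$;
\item[(b)] $\gamma=1$, $n=1$, and $q<1$;
\item[(c)] $n=1$, $q<\gamma<1$, and $\rho(q,\gamma)>1$.
\end{enumerate}
The corresponding part of Lemma~\ref{boundary}, with $\lambda=q$, shows that $E<0$ for $t$
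near $0$. Hence $\log m_q$ is not convex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{allp}]
Since $\alpha_p<-2$ for all $p$ and $\alpha_p>-3$ for $p<2$, only the range $0<\gamma<1$ is in
question. By Lemma~\ref{rho}(a), we then have $\alpha\ge\alpha_p$ for all $p$ exactly when
$\rho(q,\gamma)\le1$ for all $q\in(0,\gamma)$. By Lemma~\ref{rho}(c), this means that
$\Psi(\alpha+2)\ge\Psi(1)$. As $\Psi$ increases from $-\infty$ to $\infty$ on $(-1,0)$, the
last condition is equivalent to $\alpha\ge\alpha_*$.
\end{proof}

\section{Further results and remarks}

The result of \cite{WXZ} extends from $M_p(f,r)$ to any non-decreasing, logarithmically convex
function \cite[Theorem 6]{WXZ}. We can give the exact range for that statement too.

\begin{thm}
The function
$$x\mapsto\frac{\displaystyle\int_0^xM(s)(1-s)^\alpha\,ds}
{\displaystyle\int_0^x(1-s)^\alpha\,ds}$$
is logarithmically convex on $(0,1)$ for every positive, non-decreasing, logarithmically convex
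function $M$ on $(0,1)$ if and only if $\alpha_*\le\alpha\le0$.
\label{general}
\end{thm}

\begin{proof}
The proofs above show that $m_\lambda$, with $n=1$, is logarithmically convex for all
$\lambda>0$ if and only if $\alpha_*\le\alpha\le0$. So the condition is necessary. Assume it
holds, and view $M$ as a function of $t$. Then $M$ is locally Lipschitz, and by (\ref{y}) so
is $y$. It suffices to check that $y'(t_0)\ge0$ whenever $M$ is differentiable at $t_0$. If
$\nu(t_0)=0$, then $M$ is constant on $(-\infty,t_0]$, so $y(t_0)=0$, and $y'(t_0)=0$ by
(\ref{yprime}). If $\nu(t_0)>0$, apply Lemma~\ref{compare} with $L$ as in (\ref{tangent}).
\end{proof}

Our argument also identifies the cases of equality. In particular, it confirms the expectation
in \cite[Section 4]{WXZ} that for $\alpha=0$ only monomials give equality in the disk.

\begin{thm}
Let $\alpha$ be in the range of Theorem~\ref{disk} (for $n=1$) or of Theorem~\ref{ball} (for
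$n\ge2$), and let $f$ be a nonconstant holomorphic function in $\B_n$. Then
$\log M_{p,\alpha}(f,r)$ is strictly convex in $\log r$, unless $\alpha=0$ and $f$ is a
homogeneous polynomial, in which case it is affine in $\log r$.
\end{thm}

\begin{proof}
The homogeneous expansion of $f$ shows that $f_\zeta$ is nonconstant for all $\zeta$ in some
nonempty open subset of the sphere. If $f$ has two nonzero homogeneous terms, then $f_\zeta$
is not a monomial on the nonempty open set where neither of them vanishes. So, outside the
exceptional case, Proposition~\ref{main} makes (\ref{holder}) strict on a set of positive
measure. In the exceptional case $M_{p,0}(f,r)$ is a constant multiple of a power of $r$.
\end{proof}

The failure of logarithmic convexity for very negative $\alpha$ is caused by zeros. If $f$
does not vanish, then $M_{p,\alpha}(f,r)=M_{jp,\alpha}(f^{1/j},r)$ for every positive integer
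$j$. Taking $j$ large in Theorem~\ref{disk} or \ref{ball}, we see that the convexity
conjectured in \cite{XZ} holds for zero-free functions, for all $p$ and all $\alpha\le0$.

We close with a consequence of Lemma~\ref{hardy} for the circular means themselves. Suppose
$0<\nu<q$ and put $s=\min\{\nu,q-\nu\}$, so that $\Phi(\nu)=\omega(s)$. Then
$$\frac{\nu(q-\nu)}q=s\Big(1-\frac sq\Big)\le\min\Big\{s,\frac q4\Big\}.$$
The left side is at most $\omega(s)$ if $q\le1$, and at most $2\omega(s)$ if $q\le2$. So
(\ref{nu}) gives $\nu'\ge\nu-\nu^2/q$ in the first case and $\nu'\ge\nu/2-\nu^2/p$ in the
second, and both inequalities are trivial when $\nu\ge q$. They say that $M_p(f,r)^{2/p}$ is a
convex function of $r^2$ for $0<p\le2$, and that $M_p(f,r)^{1/p}$ is a convex function of $r$
for $0<p\le4$. For earlier work on the convexity of these means in $r$, see \cite{BGS} and
\cite{Sh}.

\end{document}
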